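\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}

\title[Chaotic solutions of fractional equations on the line]
{Autonomous fractional equations on the line: Hamiltonian balancing, chains of layers, and chaotic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded solutions of $\fl v=f(v)$ in $\R$. For $s=1$, such a solution is monotone, a single even bump, or periodic and even. It has been asked whether the same holds for $s<1$. We show that it fails for every $s\in(0,1)$.

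For a set of balanced bistable nonlinearities which is open and dense in the uniform norm, and also for an explicit family of quintic polynomials, every doubly infinite sequence of two symbols is realized by a bounded solution. In particular, there are aperiodic oscillating solutions, and periodic solutions with no axis of symmetry. We also construct a solution of finite energy with no axis of symmetry. All these solutions are chains of layers, which we put in equilibrium by means of the Hamiltonian identity of Cabr\'e and Sire.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the set of all bounded solutions of
\begin{equation}\label{problem}
\fl v=f(v)\quad\text{in }\R,
\end{equation}
where $s\in(0,1)$, $f$ is locally Lipschitz, and
\[
\fl v(x)=C_s\ \mathrm{P.V.}\int_\R\frac{v(x)-v(z)}{|x-z|^{1+2s}}\,dz .
\]
The constant $C_s>0$ is such that the symbol of the operator is $|\xi|^{2s}$.

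For $s=1$ this set is completely understood. A solution of $-v''=f(v)$ is even with respect to each of its critical points. Hence a nonconstant bounded solution is of one of three types:
\begin{enumerate}
\item[(a)] it is monotone;
\item[(b)] it is even with respect to a point, and monotone on each side of that point;
\item[(c)] it is periodic, even with respect to each extremum, and monotone between consecutive extrema.
\end{enumerate}
Whether this classification remains valid for \eqref{problem} is a question posed by Cabr\'e in \cite[Section~5]{C}; see also Cabr\'e, Csat\'o, and Mas~\cite{CCM}.

The answer is positive for two equations with $s=1/2$ whose solutions can be computed. They are the Benjamin--Ono equation, treated by Amick and Toland~\cite{AT}, and the Peierls--Nabarro equation, treated by Toland~\cite{T}. For general $s$, each of the three types has been studied separately. Monotone solutions, or layers, exist under the same conditions on $f$ as for $s=1$; see \cite{CSM,CS1,CS2,PSV}. Ground states for power nonlinearities are unique, by a theorem of Frank and Lenzmann~\cite{FL}. Periodic solutions are constructed in \cite{GZD,BGQ}, and it is proved in \cite{CCM} that periodic constrained minimizers have the symmetry and monotonicity in~(c). For a related nonlocal equation in one variable, which comes from the boundary Yamabe problem, Jin, Liao, and Xiong~\cite{JLX} have recently shown that the picture given by the ODE is correct. Chaotic solutions of nonlocal equations were found by Dipierro, Patrizi, and Valdinoci~\cite{DPV}, but for nonlinearities which depend on~$x$, a situation in which they also occur for $s=1$.

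Here we answer the question in the negative, for every $s\in(0,1)$. We exhibit nonlinearities for which \eqref{problem} has oscillating solutions whose successive valleys are deep or shallow in any prescribed order. This happens for odd bistable polynomials as close as we wish, in the uniform norm on $[-1,1]$, to the Allen--Cahn nonlinearity $v-v^3$. The classification also fails among solutions which tend to zero at infinity. We do not decide whether it holds for $v-v^3$ itself.

\subsection{The role of the Hamiltonian}
Let $G'=-f$, and let $u$ be the Caffarelli--Silvestre extension of $v$, so that $\fl v=-d_s\lim_{y\downarrow0}y^{1-2s}u_y$. Cabr\'e and Sire~\cite{CS1}, extending the case $s=1/2$ in \cite{CSM}, proved that
\begin{equation}\label{CSham}
H=\frac{d_s}{2}\int_0^\infty y^{1-2s}\big\{u_x^2(x,y)-u_y^2(x,y)\big\}\,dy-G(v(x))
\end{equation}
is independent of $x$ along a layer. They deduced necessary conditions for the existence of layers. We use the same identity to produce solutions.

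We place layers at mutual distances of order $R\gg1$ and solve \eqref{problem} up to one Lagrange multiplier per layer. The multipliers are the forces acting on the layers; for the corresponding dynamics see \cite{GM,PV}. For an infinite chain the linearized force balance is not invertible in $\ell^\infty$, because of the invariance under translations. However, by the Hamiltonian identity, each multiplier is a nonzero multiple of the jump of $H$ across the corresponding layer. It is therefore enough to give $H$ the same prescribed value on all the plateaus between layers. This new system is invertible, and its leading term can be computed far from the layers. Balancing by a conserved flux is a classical device in geometric gluing constructions; see \cite{Sch,K}.

On a plateau, the integral in \eqref{CSham} is of order $R^{-2s}$, and to leading order it is determined by the positions of the layers. The distance from $v$ to the well is also of order $R^{-2s}$, and so it contributes only $R^{-4s}$ to $G(v)$. Thus, in contrast with the ODE, the value of $H$ puts almost no restriction on the depth of a valley. The rest of the chain acts on each plateau as a slowly varying external field. In such a field a nonmonotone $f$ can have several equilibria, as is well known for local equations with variable coefficients~\cite{AMP}. We show that the equilibrium can be chosen independently in each valley.

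\subsection{Outline of the article}
We state the results in section~2. In section~3 we write the Hamiltonian in terms of $v$ alone and compute it for step functions. Section~4 contains the linear theory and the construction of chains of layers with multipliers. In section~5 we estimate the Hamiltonian of a chain and show that it controls the multipliers. Section~6 describes the two states of a valley. The theorems are proved in section~7.

\section{Main results: chaotic solutions and solutions without symmetry}

In all that follows $s\in(0,1)$ is arbitrary and fixed. We write $G'=-f$ and $G_0'=-f_0$. The solutions in the statements below are classical.

\begin{defi}\label{defchaos}
Given $R>0$, a \emph{valley} of a continuous function $v$ is a bounded connected component of $\{v<-1/2\}$ of length larger than $R/4$.

We say that \eqref{problem} is \emph{chaotic} if there exist $R>0$, $\vartheta\in\R$, and a uniformly bounded family of solutions $v_\omega$, indexed by $\omega\in\{0,1\}^\Z$, with the following properties. The midpoints of the valleys of $v_\omega$ form a sequence $(m_k)_{k\in\Z}$ with $R\le m_{k+1}-m_k\le 3R$, and
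\[
v_\omega(m_k)<\vartheta\ \text{ if }\omega_k=1,\qquad v_\omega(m_k)>\vartheta\ \text{ if }\omega_k=0 .
\]
Moreover, $v_\omega$ is periodic whenever $\omega$ is periodic.
\end{defi}

\begin{rema}\label{consequences}
None of the solutions $v_\omega$ is of type (a) or (b). A translation or a reflection which preserves $v_\omega$ permutes its valleys, and hence it induces a symmetry of $\omega$. Thus a chaotic equation has uncountably many bounded solutions, distinct modulo translations, which oscillate and are not periodic. It also has periodic solutions which are not even with respect to any point. For these, take for $\omega$ the periodic repetition of the word $001011$, whose reverse is not one of its cyclic permutations.
\end{rema}

Our first result concerns double-well potentials. Let $f_0\in C^\infty([-1,1])$ satisfy
\begin{equation}\label{doublewell}
G_0>0\ \text{ in }(-1,1),\qquad G_0(\pm1)=G_0'(\pm1)=0,\qquad G_0''(\pm1)>0 .
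\end{equation}
The model cases are $v-v^3$ and $\sin(\pi v)$.

\begin{theorem}\label{thmA}
Assume \eqref{doublewell}. There exist positive constants $\delta$, $C$, $R_0$ and, for every $R\ge R_0$, a function $f_R\in C^\infty([-1,1])$ such that:

{\rm (i)} $f_R$ has the same sign as $f_0$ at every point, $\int_{-1}^1f_R=0$, and $f_R$ is odd if $f_0$ is odd. In addition, $|f_R-f_0|\le CR^{-2s}$ and $|f_R'|\le C$.

{\rm (ii)} Equation \eqref{problem} is chaotic for every Lipschitz function $f$ on $[-1,1]$ with
\[
f(\pm1)=0\qquad\text{and}\qquad\|f-f_R\|_{L^\infty(-1,1)}\le\delta R^{-2s}.
\]
The solutions $v_\omega$ take values in $[-1,1]$, and they all have the same Hamiltonian.
\end{theorem}

A Lipschitz function $f$ on $[-1,1]$ is called \emph{balanced bistable} if $f(\pm1)=0$, $\int_{-1}^1f=0$, and, for some $v_0\in(-1,1)$, we have $f<0$ in $(-1,v_0)$ and $f>0$ in $(v_0,1)$.

\begin{coro}\label{generic}
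{\rm (i)} The balanced bistable functions for which \eqref{problem} is chaotic contain a set which is open and dense, for the uniform norm, among all balanced bistable functions.

{\rm (ii)} There is an even polynomial $P$, positive on $\R$, such that $\fl v=(v-v^3)P(v)$ is chaotic. The right-hand side can be taken arbitrarily close to $v-v^3$, uniformly in $[-1,1]$.
\end{coro}

The functions $f_R$ have small oscillations near the wells. With three wells, an explicit polynomial of degree five suffices.

\begin{theorem}\label{thmB}
There exists $\eps_0>0$, and for every $\eps\in(0,\eps_0)$ there exists $t_\eps>0$, such that \eqref{problem} is chaotic for the potential
\[
G(v)=(1-v^2)^2(v+1+\eps)^2+t(1-v^2)
\]
whenever $0<t<t_\eps$.
\end{theorem}

The last result deals with solitary waves. For $s=1$, a nontrivial solution which tends to $0$ at $\pm\infty$ has constant sign and is even with respect to a point.

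\begin{theorem}\label{thmC}
There exist $f\in C^\infty(\R)$, with $f(0)=0$ and $f'(0)<0$, and a solution $v\in H^{2s}(\R)$ of \eqref{problem} with $|v(x)|\le C(1+|x|)^{-1-2s}$, such that $v$ changes sign and is not even with respect to any point.
\end{theorem}

\section{The Hamiltonian on the line and its value on step functions}

We fix an exponent $\beta$ with $s<\beta<\min(1,2s)$, and we set
\[
\gamma=2+2s,\qquad \kappa=(1+2s)C_s .
\]

\subsection{The Hamiltonian identity}
If $v$ is bounded in $\R$ and $C^\beta$ near $x$, we define
\begin{equation}\label{defK}
K[v](x)=-\kappa\int_{-\infty}^x\int_x^{\infty}\frac{(v(y)-v(x))\,(v(z)-v(x))}{(z-y)^{\gamma}}\,dz\,dy .
\end{equation}
The integral converges absolutely because $\beta>s$. The \emph{Hamiltonian} of $v$ is
\[
H=K[v]-G(v).
\]

\begin{lem}\label{identity}
Let $v\in C^{1,\alpha}(\R)$, with finite norm, for some $\alpha\in(0,1)$ with $1+\alpha>2s$. Then $K[v]$ is $C^1$ and
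\[
K[v]'=-v'\,\fl v .
\]
\end{lem}

\begin{proof}
For $\eps>0$, let $K_\eps$ be given by \eqref{defK} with $z-y+\eps$ in place of $z-y$. The integrand vanishes for $y=x$ and for $z=x$, so the limits of integration do not contribute to the derivative. Hence
\begin{align*}
K_\eps'(x)&=\kappa\,v'(x)\int_{-\infty}^x\int_x^\infty\frac{(v(y)-v(x))+(v(z)-v(x))}{(z-y+\eps)^{\gamma}}\,dz\,dy\\
&=C_s\,v'(x)\int_0^\infty\frac{v(x+t)+v(x-t)-2v(x)}{(t+\eps)^{1+2s}}\,dt .
\end{align*}
The last numerator is bounded by $C\min(1,t^{1+\alpha})$. Thus $K_\eps'\to-v'\fl v$ uniformly as $\eps\to0$, while $K_\eps\to K[v]$ pointwise.
\end{proof}

\begin{rema}
The computation in \cite[Lemma~5.2]{CS1} shows that the integral term in \eqref{CSham} has this same derivative. For $v\in C_c^\infty(\R)$ both quantities vanish at infinity, and so they coincide. Lemma~\ref{identity} is therefore the identity of \cite{CS1}, written without the extension variable. For Hamiltonians of this kind in convolution equations, see Bakker and Scheel~\cite{BS}.
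\end{rema}

\subsection{Step functions}
By a \emph{step function} we mean a bounded function $\chi$ which is locally constant outside a finite or doubly infinite sequence of jumps $x_j$ with
\[
x_{j+1}-x_j\ge 1/4 .
\]
Its \emph{plateaus} are the intervals $I_j=(x_j,x_{j+1})$. Away from the jumps we set
\[
T[\chi]=-K[\chi],\qquad h[\chi](X)=C_s\int_\R\frac{\chi(Y)-\chi(X)}{|X-Y|^{1+2s}}\,dY .
\]
If $\chi=w$ in $I_j$, then $T[\chi]$ is constant in $I_j$, with value
\begin{equation}\label{defT}
T_j=\kappa\int_{-\infty}^{x_j}\int_{x_{j+1}}^\infty\frac{(\chi(y)-w)(\chi(z)-w)}{(z-y)^\gamma}\,dz\,dy .
\end{equation}

Given $\ell\in[1/2,3/2]^\Z$, let $x_0=0$ and $x_{j+1}=x_j+\ell_j$. Let $\chi_\ell=(-1)^{j+1}$ in $I_j$, and let $T(\ell)$ be the corresponding sequence \eqref{defT}. We denote by $X_\ell$ the function with $X_\ell(j)=x_j$ which is affine between consecutive integers, and by $\one$ the constant sequence $1$.

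\begin{lem}\label{chain}
{\rm (i)} There exist $T_*>0$ and an invertible convolution operator $A$ on $\ell^\infty(\Z)$, whose inverse has a summable kernel, such that
\[
\|T(\ell)-T_*\one+A(\ell-\one)\|_\infty=o(\|\ell-\one\|_\infty)\quad\text{as }\|\ell-\one\|_\infty\to0 .
\]

{\rm (ii)} The function $h_*=h[\chi_\one]$ is positive and strictly convex in $(0,1)$, and symmetric with respect to $1/2$. Uniformly in $k\in\Z$ and $y\in[1/4,3/4]$,
\[
h[\chi_\ell](X_\ell(2k+y))=h_*(y)+O(\|\ell-\one\|_\infty).
\]
\end{lem}

\begin{proof}
The kernel $(z-y)^{-\gamma}$ is a multiple of $\int_0^\infty t^{1+2s}e^{-t(z-y)}dt$. Inserting this in \eqref{defT} we find, for a constant $c>0$,
\[
T_j(\ell)=c\int_0^\infty t^{2s-1}\alpha_j^-(t)\,\alpha_j^+(t)\,e^{-t\ell_j}\,dt,
\]
where
\[
\alpha_j^-=\sum_{i\le j}(-1)^{j-i}e^{-t(x_j-x_i)},\qquad
\alpha_j^+=\sum_{i\ge j+1}(-1)^{i-j-1}e^{-t(x_i-x_{j+1})}.
\]
These alternating sums lie in $(0,1)$. For $\ell=\one$ they equal $(1+e^{-t})^{-1}$, so that $T(\one)=T_*\one$ with $T_*>0$.

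For $k<j$ we have $\partial\alpha_j^-/\partial\ell_k=-t(-1)^{j-k}e^{-t(x_j-x_k)}\alpha_k^-$, and there is a symmetric formula for $\alpha_j^+$. Hence $\partial T_j/\partial\ell_k=-A_{jk}(\ell)$, where $A_{jk}=A_{kj}$ and
\[
A_{jk}(\ell)=(-1)^{j-k}\,c\int_0^\infty t^{2s}\alpha_k^-\alpha_j^+e^{-t(x_{j+1}-x_k)}\,dt\qquad\text{for }k\le j .
\]
The integrand is at most $t^{2s}e^{-t(1+|j-k|)/2}$, and therefore
\[
|A_{jk}(\ell)|\le C(1+|j-k|)^{-1-2s}.
\]
These summable bounds allow us to differentiate $T_j$ term by term along the segment from $\one$ to $\ell$. For each fixed value of $j-k$, dominated convergence gives $A_{jk}(\ell)\to A_{jk}(\one)$ as $\|\ell-\one\|_\infty\to0$, uniformly in $j$. It follows that
\[
\sup_j\sum_k|A_{jk}(\ell)-A_{jk}(\one)|\to0 .
\]
This proves the expansion, with $A=A(\one)$.

The operator $A$ is a convolution with summable kernel, and its symbol is
\[
c\int_0^\infty\frac{t^{2s}e^{-t}}{(1+e^{-t})^2}\cdot\frac{1-e^{-2t}}{1+2e^{-t}\cos\theta+e^{-2t}}\,dt>0 .
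\]
By Wiener's lemma, $A$ has an inverse with summable kernel.

For (ii), note that $\chi_\one+1$ is nonnegative, vanishes in $(0,1)$, and is symmetric with respect to $1/2$. This gives the properties of $h_*$. The last estimate follows from the change of variables $Y=X_\ell(y')$, since $|X_\ell'-1|\le\|\ell-\one\|_\infty$.
\end{proof}

\section{Preliminary results: a maximum principle, a Liouville theorem, and chains of layers}

In this section and the next ones, equations between bounded functions are understood in the sense of distributions.

\subsection{The resolvent and a maximum principle}
The heat kernel $p_t$ of $\fl$ is an even positive probability density. It satisfies $|x|^{1+2s}p_t(x)\le Ct$, and $|x|^{1+2s}p_t(x)\to C_st$ as $|x|\to\infty$; see \cite{BG}. Thus, for $\nu>0$, the function $\Gamma_\nu=\nu\int_0^\infty e^{-\nu t}p_t\,dt$ is an even positive probability density with
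\begin{equation}\label{tail}
\Gamma_\nu(x)\le C\nu^{-1}|x|^{-1-2s},\qquad \lim_{|x|\to\infty}|x|^{1+2s}\,\Gamma_\nu(x)=C_s/\nu .
\end{equation}
For $g\in L^\infty(\R)$, the unique bounded solution of $\fl z+\nu z=g$ is $z=\nu^{-1}\Gamma_\nu*g$.

We will use the following interior estimate, which is \cite[Corollary~2.5]{RS} after a mollification. If $z$ and $\fl z$ are bounded, $x\in\R$, and $J=(x-2,x+2)$, then
\begin{equation}\label{holder}
\|z\|_{C^\beta([x-\frac12,x+\frac12])}\le C\Big(\|z\|_{L^\infty(J)}+\|\fl z\|_{L^\infty(J)}+\int_\R\frac{|z(y)|\,dy}{(1+|x-y|)^{1+2s}}\Big).
\end{equation}

\begin{lem}\label{maxpr}
Let $z$, $V$, $g$ be bounded, with $V\ge\nu>0$ and $\fl z+Vz=g$ in $\R$. Then
\[
-\nu^{-1}\Gamma_\nu*g^-\le z\le\nu^{-1}\Gamma_\nu*g^+ .
\]
\end{lem}

\begin{proof}
Take $\Lambda>\sup V$. The operator $S=(\fl+\Lambda)^{-1}$ preserves positivity and has norm $1/\Lambda$ in $L^\infty$. Since $z=S((\Lambda-V)z+g)$, we have
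\[
z=\sum_{n\ge0}\big(S(\Lambda-V)\big)^nSg\le\sum_{n\ge0}(\Lambda-\nu)^nS^{n+1}g^+=(\fl+\nu)^{-1}g^+ .
\]
The same argument applies to $-z$.
\end{proof}

\subsection{A Liouville theorem}
From here to the end of section~6, $G_0\in C^\infty(\R)$ is a potential with a given finite set of \emph{wells}. We assume that $G_0=G_0'=0<G_0''$ at each well, and that $G_0>0$ between consecutive wells.

By \cite[Theorem~2.4]{CS2}, any two consecutive wells are the limits at $\mp\infty$ of a solution $\Theta$ of $\fl\Theta+G_0'(\Theta)=0$ with $\Theta'>0$. We fix one such layer for each pair. By \cite[Lemma~4.4]{CS1}, $\Theta$ is bounded in $C^{2,\alpha}(\R)$ for some $\alpha>0$. In particular $\Theta'$ and $\Theta''$ tend to $0$ at infinity. We also fix an even function $Z\in C_c^\infty((-1,1))$ with $Z\ge0$ and $Z\not\equiv0$.

\begin{lem}\label{liouville}
Let $t\ge0$, and let $\phi$ be a bounded solution of
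\[
\fl\phi+(G_0''(\Theta)+t)\phi+Z\int_\R Z\phi=0\quad\text{in }\R .
\]
Then $\phi\equiv0$.
\end{lem}

\begin{proof}
By \eqref{holder}, $\phi$ is continuous. We may assume that $c=\int Z\phi\ge0$. Let $V_0=G_0''(\Theta)+t$, and let $J$ be a compact interval outside of which $V_0$ is bounded below by a positive constant. Set $M=\max\{0,\max_J\phi/\Theta'\}$ and $z=M\Theta'-\phi$. Then $z\ge0$ in $J$ and
\begin{equation}\label{super}
\fl z+V_0z=tM\Theta'+cZ\ge0 .
\end{equation}
We add $\Lambda 1_Jz$ to both sides, with $\Lambda$ large. Lemma~\ref{maxpr} then gives $z\ge0$ in $\R$. Consequently $\fl z+\Lambda z\ge0$. Since $\Gamma_\Lambda>0$, either $z>0$ everywhere or $z\equiv0$.

If $M>0$, then $z$ vanishes at a point of $J$, and so $\phi=M\Theta'$. This gives $c>0$, which contradicts \eqref{super}. Hence $M=0$, that is, $\phi\le0$. It follows that $c=0$, and the same argument applied to $-\phi$ gives $\phi\ge0$.
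\end{proof}

\subsection{Chains of layers}
A step function $\chi$ is \emph{admissible} if its values are wells and each jump joins two consecutive wells. Let $\Theta_j$ be the layer, or the reflected layer, whose limits at $\mp\infty$ are the values of $\chi$ to the left and to the right of $x_j$. Fix $\zeta\in C_c^\infty((-\frac1{16},\frac1{16}))$ with $0\le\zeta\le1$ and $\zeta=1$ in $[-\frac1{32},\frac1{32}]$. For large $R$ we set
\[
\lambda=R^{-2s},\qquad Z_j(x)=Z(x-Rx_j),
\]
and
\[
W(x)=\chi(x/R)+\sum_j\zeta(x/R-x_j)\big\{\Theta_j(x-Rx_j)-\chi(x/R)\big\}.
\]

Let $B>0$ be given. For $\|b\|_{L^\infty(\R)}\le B$ we consider the problem
\begin{equation}\label{projected}
\fl v+G_0'(v)=\lambda b-\sum_jc_jZ_j,\qquad c_j=\int_\R Z_j\,(v-W).
\end{equation}
In sections 4--6, the symbols $o(\cdot)$ and $O(\cdot)$ refer to $R\to\infty$. They are uniform with respect to the admissible function $\chi$ and to $b$, and so is the meaning of ``$R$ large''.

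\begin{propo}\label{gluing}
There exists $r_0>0$ such that, for $R$ large, \eqref{projected} has a unique solution $v=v[\chi,b]$ with $\|v-W\|_\infty\le r_0$. It satisfies
\[
\|v-W\|_\infty=o(1)\qquad\text{and}\qquad\|v\|_{C^\beta(\R)}=O(1).
\]

Moreover, fix $R$ large. Suppose that $\chi_n$ and $\chi$ take the same sequence of values, that each jump of $\chi_n$ converges to the corresponding jump of $\chi$, and that $b_n\to b$ weakly-$*$. Then $v_n=v[\chi_n,b_n]$ converges to $v=v[\chi,b]$ locally uniformly, and $K[v_n](p_n)\to K[v](p)$ whenever $p_n\to p$.
\end{propo}

\begin{proof}
\emph{Step 1.} We claim that $E=\fl W+G_0'(W)$ satisfies $\|E\|_\infty=o(1)$. If $|x-Rx_j|\le R/64$ for some $j$, then the bounded function $W-\Theta_j(\cdot-Rx_j)$ vanishes within distance $R/64$ of $x$. Hence $E(x)=O(\lambda)$. For any other $x$, the function $W$ differs from a well by $o(1)$ in the $C^2$ norm within distance $R/128$ of $x$. Then both terms of $E(x)$ are $o(1)$.

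\emph{Step 2.} On the Banach space $\{\phi\in L^\infty:\fl\phi\in L^\infty\}$, consider
\[
\mathcal A\phi=\fl\phi+G_0''(W)\phi+\sum_jZ_j\int_\R Z_j\phi .
\]
The operator $\mathcal A-\fl$ is bounded in $L^\infty$, uniformly in $R$ and $\chi$. Thus, for some fixed $t_0$, the operator $\mathcal A+t_0$ is invertible onto $L^\infty$. We claim that, for $R$ large,
\begin{equation}\label{apriori}
\|\phi\|_\infty\le C\|(\mathcal A+t)\phi\|_\infty\qquad\text{for all }t\in[0,t_0].
\end{equation}

Otherwise there are $R_n\to\infty$, $\chi_n$, $t_n\to t$, and $\phi_n$ with $\|\phi_n\|_\infty=1$ and $(\mathcal A_n+t_n)\phi_n\to0$ uniformly. By \eqref{holder}, the $\phi_n$ are bounded in $C^\beta(\R)$. Choose $p_n$ with $|\phi_n(p_n)|\ge1/2$. After passing to a subsequence, there are two cases.

Suppose that the distance from $p_n$ to the jumps of $\chi_n(\cdot/R_n)$ tends to infinity. Then $\phi_n(p_n+\cdot)$ converges locally uniformly to a bounded solution $\phi\not\equiv0$ of $\fl\phi+(G_0''(w)+t)\phi=0$, where $w$ is a well. This is impossible. If instead the distance stays bounded, we translate the nearest jump to the origin and reflect if necessary. The limit then contradicts Lemma~\ref{liouville}. In both cases we can pass to the limit in the equation because $\fl$ maps test functions into $L^1(\R)$.

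By \eqref{apriori} and the method of continuity, $\mathcal A$ is invertible, and $\mathcal A^{-1}$ is uniformly bounded in $L^\infty$.

\emph{Step 3.} For $v=W+\phi$, problem \eqref{projected} reads
\[
\phi=\mathcal A^{-1}\Big(\lambda b-E-\big\{G_0'(W+\phi)-G_0'(W)-G_0''(W)\phi\big\}\Big).
\]
For a small fixed $r_0$ and $R$ large, the right-hand side is a contraction of the closed ball of radius $r_0$ in $L^\infty$. Its fixed point satisfies $\|\phi\|_\infty\le C(\lambda B+\|E\|_\infty)=o(1)$. The $C^\beta$ bound follows from \eqref{holder}.

In the last statement, $W_n\to W$ locally uniformly. Every subsequence of $v_n$ has a further subsequence which converges locally uniformly. The limit solves \eqref{projected} and is within $r_0$ of $W$, so it equals $v$. The convergence of $K[v_n](p_n)$ follows from the $C^\beta$ bound and dominated convergence.
\end{proof}

We record a consequence of the proposition. For every $\sigma>0$ there is a constant $C_\sigma$ such that, for $R$ large,
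\begin{equation}\label{close}
|v(x)-\chi(x/R)|\le\sigma\qquad\text{if }|x-Rx_j|\ge C_\sigma\text{ for all }j .
\end{equation}

\section{Hamiltonian estimates for chains of layers}

In this section $v=v[\chi,b]$. We first compute $v$ and its Hamiltonian on the plateaus.

\begin{lem}\label{plateau}
Let $\chi=w$ on the plateau $I_j$, and let $\nu=G_0''(w)$. Uniformly in $j$ and in $X\in I_j$ with $\operatorname{dist}(X,\partial I_j)\ge1/16$, we have
\begin{equation}\label{expv}
\nu\,(v(RX)-w)=\lambda\big\{h[\chi](X)+(\Gamma_\nu*b)(RX)+o(1)\big\}
\end{equation}
and
\begin{equation}\label{expH}
K[v](RX)-G_0(v(RX))=-\lambda\{T_j+o(1)\}.
\end{equation}
\end{lem}

\begin{proof}
Let $I'\supset I''$ be the sets of points of $I_j$ at distance at least $1/64$, respectively $1/32$, from $\partial I_j$. Let $z=v-w$.

In $RI'$ we have $z=o(1)$ and all the $Z_i$ vanish. Define $V$ by $G_0'(v)=Vz$ in $RI'$, with $V=\nu+o(1)$, and set $V=\nu$ elsewhere. Then $\fl z+Vz$ is $O(\lambda)$ in $RI'$ and $O(1)$ in $\R$. Lemma~\ref{maxpr} and \eqref{tail} give
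\begin{equation}\label{zsmall}
z=O(\lambda)\quad\text{in }RI''.
\end{equation}

Next we write
\[
\nu z=\lambda\,\Gamma_\nu*b+\Gamma_\nu*g,\qquad g=\nu z-G_0'(v)-\sum_ic_iZ_i .
\]
By \eqref{zsmall}, $g=O(\lambda^2)$ in $RI''$. Moreover $g=O(1)$ in $\R$. By \eqref{close}, for each fixed $\sigma>0$ we have $g(RY)=\nu(\chi(Y)-w)+o(1)$ at distance at least $\sigma$ from the jumps. The remaining points $Y$ fill a set of measure $O(\sigma)$ in each unit interval. Hence \eqref{tail} yields
\[
\int_{\R\setminus I''}\Gamma_\nu(R(X-Y))\,g(RY)\,R\,dY
=\lambda\Big\{C_s\int_\R\frac{\chi(Y)-w}{|X-Y|^{1+2s}}\,dY+o(1)\Big\}.
\]
This proves \eqref{expv}.

Let $x=RX$. By \eqref{zsmall} we have $G_0(v(x))=O(\lambda^2)$, and the three terms on the right-hand side of \eqref{holder} are $O(\lambda)$. Thus
\[
|v(y)-v(x)|\le C\lambda\min(1,|y-x|^\beta)\qquad\text{for }y\in RI''.
\]
We split the integral \eqref{defK} into three parts. The part where both variables lie in $RI''$ is $O(\lambda^2)$, because $\beta>s$. The part where exactly one of them lies in $RI''$ is at most
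\[
C\lambda\int_0^\infty\int_{R/32}^\infty(t+t')^{-\gamma}\,dt'\,dt=O(\lambda^2).
\]
In the remaining part we rescale both variables by $R$ and use \eqref{close} as above. It equals $-\lambda\{T_j+o(1)\}$.
\end{proof}

The next lemma is the step where the Hamiltonian identity removes the multipliers.

\begin{lem}\label{balance}
Let $R$ be large and $f$ locally Lipschitz. Assume that
\begin{equation}\label{consistent}
\lambda b=f(v)-f_0(v)\quad\text{a.e. in }\R .
\end{equation}
Then $H=K[v]-G(v)$ is constant on each component of $\R\setminus\bigcup_j[Rx_j-1,Rx_j+1]$. If all these constants are equal, then $v$ is a classical solution of \eqref{problem}.
\end{lem}

\begin{proof}
We have $\fl v=f(v)-\sum_jc_jZ_j$. If $v\in C^{\alpha}(\R)$ with $\alpha<1$, then the right-hand side is in $C^{\alpha}(\R)$, and $v$ gains $2s$ derivatives by \cite[Proposition~2.8]{Si}. After finitely many steps, $v$ satisfies the hypothesis of Lemma~\ref{identity}. Hence
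\[
H'=v'\big(f(v)-\fl v\big)=\sum_jc_jZ_jv' .
\]
This gives the first statement. The increment of $H$ across $[Rx_j-1,Rx_j+1]$ is $c_j\int Z_jv'$, and
\[
\int_\R Z_jv'=-\int_\R Z_j'v=\int_\R Z\Theta_j'+o(1)\neq0 .
\]
Therefore, if all the increments vanish, so do all the $c_j$.
\end{proof}

Note that how large $R$ must be in this lemma does not depend on $f$.

\section{The two states of a valley}

Assume now that $-1$ is a well, and let $\nu=G_0''(-1)$. Let $h_*$ be any positive, strictly convex function in $(0,1)$ which is symmetric with respect to $1/2$, and let $h_0=h_*(1/2)$. Choose $\eta\in(0,h_0/4)$, and then $r\in(0,1/8)$, such that
\[
h_*\ge h_0+2\eta\ \text{ for }|y-\tfrac12|\ge\tfrac18,\qquad
h_*\le h_0+\tfrac{\eta}{10}\ \text{ for }|y-\tfrac12|\le r .
\]
Set
\[
J_0=[\tfrac14,\tfrac34],\qquad J_1=[\tfrac12-r,\tfrac12+r].
\]
Let $\psi:\R\to[-\eta,0]$ be a smooth function which equals $-\eta$ in $[h_0-2\eta,h_0-\eta/3]$ and vanishes outside $[h_0-3\eta,h_0-\eta/4]$. Finally, define
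\begin{equation}\label{defPsi}
\Psi(v)=\psi\Big(\frac{\nu(v+1)}{\lambda}\Big),\qquad
\vartheta=-1+\frac\lambda\nu\Big(h_0-\frac{3\eta}{10}\Big).
\end{equation}
The function $\Psi$ is supported in an interval of the form $(-1,-1+C\lambda)$.

The following lemma says that if we freeze the term $\Psi(v)$ in the middle of a plateau, at either of the values $0$ and $-\eta$, then the resulting solution reproduces the frozen value.

\begin{lem}\label{twostates}
Let $\chi=-1$ on a plateau $I$. Parametrize $I$ and $RI$ affinely by $y\in(0,1)$, and assume that $|h[\chi]-h_*|\le\eta/100$ in $J_0$. Let $i\in\{0,1\}$, and assume that there is a function $b_0$ such that
\[
|b-b_0|\le\tfrac{\eta}{100}\ \text{ and }\ -\eta\le b_0\le0\ \text{ in }[\tfrac18,\tfrac78],\qquad b_0=-i\eta\ \text{ in }J_i .
\]
Then, for $R$ large, $v=v[\chi,b]$ satisfies $\Psi(v)=-i\eta$ in $J_i$. Moreover, $v<\vartheta$ in $J_1$ if $i=1$, and $v>\vartheta$ in $J_0$ if $i=0$.
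\end{lem}

\begin{proof}
Extend $b_0$ by zero outside $[\frac18,\frac78]$, and regard it as a function of $x$. Let $z=\nu(v+1)/\lambda$. The mass of $\Gamma_\nu$ at distances of order $R$ is $o(1)$. Hence, by \eqref{expv},
\[
|z-h_*-\Gamma_\nu*b_0|\le\eta/20\quad\text{in }J_0 .
\]
We also have $-\eta\le\Gamma_\nu*b_0\le0$ everywhere.

\emph{Case 1: $i=1$.} Each point of $J_1$ is an endpoint of an interval, of length at least $rR/4$ in the variable $x$, on which $b_0=-\eta$. Since $\Gamma_\nu$ is even and $b_0\le0$, we get $\Gamma_\nu*b_0\le-\eta/2+o(1)$ in $J_1$. Therefore
\[
h_0-2\eta<z\le h_0+\frac\eta{10}-\frac\eta2+\frac\eta{20}+o(1)<h_0-\frac\eta3\quad\text{in }J_1 .
\]

\emph{Case 2: $i=0$.} For $|y-\frac12|\le\frac18$ we have $\Gamma_\nu*b_0=o(1)$, and so $z\ge h_0-\eta/20-o(1)$. In the rest of $J_0$ we have $z\ge h_0+2\eta-\eta-\eta/20$. Thus $z>h_0-\eta/4$ in $J_0$.

In both cases the conclusions follow from \eqref{defPsi}.
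\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}}

In each proof, a fixed point argument provides both \eqref{consistent} and the equality of the Hamiltonians on all plateaus.

\begin{proof}[Proof of Theorem \ref{thmA}]
Extend $f_0$ smoothly to $\R$, with $vf_0(v)<0$ for $|v|>1$. The wells are $\pm1$. We apply section~6 with the function $h_*$ of Lemma~\ref{chain}, and we define
\[
f_R(v)=f_0(v)+\lambda\Psi(v)-\lambda\Psi(-v).
\]
For $R$ large, $f_0<0$ on the support of $\Psi$, and $f_0>0$ on that of $\Psi(-\,\cdot)$. Since $-\eta\le\Psi\le0$ and $|\lambda\Psi'|\le C$, part (i) follows.

\emph{Step 1: choice of constants.} By Lemma~\ref{chain} we can fix $\rho\in(0,1/4)$ such that $\|\ell-\one\|_\infty\le\rho$ implies
\begin{equation}\label{newton}
\big\|\ell-\one+A^{-1}(T(\ell)-T_*\one)\big\|_\infty\le\rho/2
\end{equation}
and $|h[\chi_\ell](X_\ell(2k+y))-h_*(y)|\le\eta/100$ for $k\in\Z$ and $y\in J_0$. Then we fix $\delta\in(0,\eta/100]$ with $3\delta\|A^{-1}\|\le\rho/2$, and we take $B=2\eta$.

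Let $f$ be as in (ii), extended by $f_0$ outside $[-1,1]$, and normalize $G(-1)=0$. Then
\begin{equation}\label{Gclose}
|G-G_0|\le2\delta\lambda+C\lambda^2\quad\text{in }\R .
\end{equation}
Let $\omega\in\{0,1\}^\Z$. In what follows $R$ is large, independently of $f$ and $\omega$.

\emph{Step 2: the fixed point.} Let
\[
\mathcal K=\big\{(\ell,q)\in\R^\Z\times L^\infty(\R):\ \|\ell-\one\|_\infty\le\rho,\ \|q\|_\infty\le B\big\},
\]
with the product topology in $\ell$ and the weak-$*$ topology in $q$. This set is convex, compact, and metrizable. Given $(\ell,q)\in\mathcal K$, define $b$ by $b(RX_\ell(y))=q(y)$. Let $v=v[\chi_\ell,b]$ and $H=K[v]-G(v)$, and set
\[
\cT_j=-\lambda^{-1}H\big(RX_\ell(j+\tfrac12)\big).
\]
By \eqref{expH} and \eqref{Gclose}, $\|\cT-T(\ell)\|_\infty\le3\delta$. With $v$ evaluated at $RX_\ell(y)$, define
\[
q_0(y)=\begin{cases}-\omega_k\eta&\text{if }y\in 2k+J_{\omega_k}\text{ for some }k\in\Z,\\
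\Psi(v)-\Psi(-v)&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{map}
\hat\ell=\ell+A^{-1}(\cT-T_*\one),\qquad \hat q=q_0+\lambda^{-1}(f-f_R)(v).
\end{equation}
By \eqref{newton} and the choice of $\delta$, we have $(\hat\ell,\hat q)\in\mathcal K$.

This map is continuous. Indeed, let $(\ell^n,q^n)\to(\ell,q)$. Each jump converges, and a change of variables shows that $b^n\to b$ weakly-$*$. By Proposition~\ref{gluing}, each $\cT^n_j$ converges to $\cT_j$, and $\hat q^{\,n}\to\hat q$ pointwise and boundedly. Since $\cT^n$ is bounded in $\ell^\infty$ and $A^{-1}$ has a summable kernel, each $\hat\ell^n_j$ converges to $\hat\ell_j$.

The Schauder--Tychonoff theorem gives a fixed point. If $\omega$ has period $n$, we apply the theorem in the closed convex subset of pairs $(\ell,q)$ of period $2n$. For such a pair $v$ is periodic, by the uniqueness in Proposition~\ref{gluing}. Hence this subset is invariant.

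\emph{Step 3: conclusion.} At the fixed point, Lemma~\ref{twostates} applies on each plateau $I_{2k}$, with $i=\omega_k$ and with $b_0$ given by $q_0$. Here we use that $\Psi(-v)=0$ in $2k+[\frac18,\frac78]$, by \eqref{close}. The lemma shows that $q_0=\Psi(v)-\Psi(-v)$ also on the sets $2k+J_{\omega_k}$. Thus $q=\hat q$ is exactly \eqref{consistent}. On the other hand, $\ell=\hat\ell$ says that $H=-\lambda T_*$ at the midpoint of every plateau. By Lemma~\ref{balance}, $v$ solves \eqref{problem} and $H\equiv-\lambda T_*$.

If we had $M=\sup v>1$, a limit of translates of $v$ would be a solution attaining the maximum $M$. This would give $f(M)\ge0$, which is false. In the same way $v\ge-1$.

By \eqref{close}, the valleys of $v$ are the intervals $RI_{2k}$, up to an error $O(1)$ in their endpoints. Hence their midpoints satisfy $R\le m_{k+1}-m_k\le3R$, and $m_k$ lies in the part of $RI_{2k}$ which corresponds to $J_1\subset J_0$. The last statement of Lemma~\ref{twostates} completes the proof.
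\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Every balanced bistable function is a uniform limit of balanced bistable functions of the form $f_0=(1-v^2)(v-v_0)p(v)$, with $p$ smooth and positive. These satisfy \eqref{doublewell}. The corresponding $f_R$ are balanced bistable and converge uniformly to $f_0$. The union, over all such $f_0$ and all large $R$, of the open balls in Theorem~\ref{thmA}(ii) is the set required in (i).

For (ii), take $f_0=v-v^3$. Then $f_R/f_0$ extends to a continuous, even, positive function on $[-1,1]$. We approximate its square root uniformly by an even polynomial $S$, and we take $P=S^2+\sigma$ with $\sigma>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Now $G_0=(1-v^2)^2(v+1+\eps)^2$, with wells $-1-\eps$, $-1$, and $1$. Let $h_*$ be as in Lemma~\ref{chain}, and let $2\mu=h_*(1/3)=h_*(2/3)$. We define $R$ by $t=\mu\lambda$, so that $f(v)-f_0(v)=2\mu\lambda v$. We take $B=6\mu$.

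Fix $\omega$. The unknowns are $(\ell,q)\in\mathcal K$ as before and, for each $k$ with $\omega_k=1$, two numbers with $|\xi_k-\frac13|\le\rho'$ and $|\xi_k'-\frac23|\le\rho'$. Let $e$ be the characteristic function of the union of the intervals
\[
\big(X_\ell(2k+\xi_k),\,X_\ell(2k+\xi_k')\big),\qquad\omega_k=1 .
\]
If $\rho$ and $\rho'$ are small, $\chi=\chi_\ell-\eps e$ is admissible. Let $v=v[\chi,b]$, with $b(RX_\ell(y))=q(y)$.

Since $T$ is quadratic, $T[\chi]=T[\chi_\ell]+\eps N+\eps^2T[e]$, where
\[
N(X)=-\kappa\int_{-\infty}^X\!\int_X^\infty\frac{(\chi_\ell(y)-\chi_\ell(X))(e(z)-e(X))+(e(y)-e(X))(\chi_\ell(z)-\chi_\ell(X))}{(z-y)^\gamma}\,dz\,dy .
\]
Both $N$ and $T[e]$ are constant on the plateaus of $\chi$, and they are bounded by a constant depending only on $s$. The terms of $N$ which contain $e(X)$ add up to $e(X)h[\chi_\ell](X)$. The other terms are continuous in each plateau of $\chi_\ell$. Hence $N$ jumps by $\pm h[\chi_\ell]$ at the jumps of $e$.

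We evaluate $-\lambda^{-1}H(R\,\cdot)$ at the midpoints of the plateaus of $\chi$. By \eqref{expH}, the result is $T[\chi]+\mu(1-\chi^2)+o(1)$, where $o(1)$ refers to $R\to\infty$ with $\eps$ fixed. Let $\cT_j$ be its value on the first plateau of $\chi$ contained in the $j$-th plateau of $\chi_\ell$. If $j=2k$ and $\omega_k=1$, let $\cT_k'$ and $\cT_k''$ be its values on the second and the third. On the second one, $1-\chi^2=-2\eps-\eps^2$. Therefore
\begin{align*}
\cT_j&=T_j(\ell)+O(\eps)+o(1),\\
\eps^{-1}(\cT_k'-\cT_{2k})&=h_*(\xi_k)-2\mu+O(\rho)+O(\eps)+o(1),\\
\eps^{-1}(\cT_k'-\cT_k'')&=h_*(\xi_k')-2\mu+O(\rho)+O(\eps)+o(1),
\end{align*}
where the constants in $O(\cdot)$ depend only on $s$. Define $\hat\ell$ as in \eqref{map}, $\hat q(y)=2\mu\,v(RX_\ell(y))$, and
\[
\hat\xi_k=\xi_k-\frac{\cT_k'-\cT_{2k}}{\eps\,h_*'(1/3)},\qquad
\hat\xi_k'=\xi_k'-\frac{\cT_k'-\cT_k''}{\eps\,h_*'(2/3)} .
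\]
The denominators are nonzero by strict convexity, and
\[
|\hat\xi_k-\tfrac13|+|\hat\xi_k'-\tfrac23|\le C(\rho'^2+\rho+\eps)+o(1).
\]
We choose first $\rho'$ small, then $\rho$ small and such that \eqref{newton} holds, then $\eps_0$ small. For $\eps<\eps_0$ and all large $R$, independently of $\omega$, the set of unknowns is mapped into itself. As in the previous proof, the map is continuous and has a fixed point, which can be taken periodic if $\omega$ is periodic.

At the fixed point \eqref{consistent} holds, and $H=-\lambda T_*$ on every plateau. By Lemma~\ref{balance}, $v$ solves \eqref{problem}. Its valleys are again the even plateaus of $\chi_\ell(\cdot/R)$, up to bounded errors in the endpoints, and $v(m_k)=-1-\eps\omega_k+o(1)$. Thus Definition~\ref{defchaos} holds with $\vartheta=-1-\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $G_0=v^2(1-v^2)^2$, with wells $-1$, $0$, and $1$. Set
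\[
c_0=\frac{C_s}{2s},\qquad g_*=c_0\,2^{-2s\gamma}.
\]
We apply section~6 with $h_*(y)=g_*\{y^{-2s}+(1-y)^{-2s}\}$.

\emph{Step 1: the configuration.} The parameter $p=(a_1,a_2,a_0,\tau,g)$ ranges in the closed ball of radius $\rho$ centered at $p_*=(2^\gamma,2^\gamma,1,0,c_0)$. For $D$ large, let $\chi$ be the step function with jumps $0=x_0<\dots<x_5$ which vanishes outside $(x_0,x_5)$ and whose five plateaus $I_0,\dots,I_4$ have
\[
\text{values }\ -1,\ 0,\ 1,\ 0,\ -1\qquad\text{and lengths }\ a_1,\ D(1+\tau),\ a_0,\ D(1-\tau),\ a_2 .
\]
Let $\varphi$ be smooth, with $\varphi=0$ in $(-\infty,\frac13]$ and $\varphi=1$ in $[\frac23,\infty)$. We take
\[
G(v)=G_0(v)-\lambda g_*\varphi(-v)-\lambda g\,\varphi(v)-\lambda\int_0^v\Psi .
\]
Then $f=-G'$ is smooth and equals $f_0$ near $0$, so that $f(0)=0$ and $f'(0)=-2$. Let $B=\eta+(g_*+c_0+1)\|\varphi'\|_\infty$.

For $\|b\|_\infty\le B$, let $v=v[\chi,b]$, and let $\cT_j$ be the value of $-\lambda^{-1}H$ at the midpoint of $RI_j$. By \eqref{expH}, up to $o(1)$ as $R\to\infty$,
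\[
F:=(\cT_0,\ \cT_4,\ D^\gamma\cT_1,\ D^\gamma\cT_3,\ \cT_2)
=(T_0-g_*,\ T_4-g_*,\ D^\gamma T_1,\ D^\gamma T_3,\ T_2-g).
\]
By \eqref{defT}, as $D\to\infty$ the right-hand side converges, uniformly in $p$, to
\[
F_\infty(p)=\begin{pmatrix}
c_0a_1^{-2s}-g_*\\
c_0a_2^{-2s}-g_*\\
\kappa a_1\{2^{-\gamma}a_2-(1+\tau)^{-\gamma}a_0\}\\
\kappa a_2\{2^{-\gamma}a_1-(1-\tau)^{-\gamma}a_0\}\\
c_0a_0^{-2s}-g
\end{pmatrix}.
\]
We have $F_\infty(p_*)=0$. The Jacobian matrix $\mathcal J$ of $F_\infty$ at $p_*$ is block triangular with respect to $(a_1,a_2)$, $(a_0,\tau)$, and $g$. Its first and last diagonal blocks are clearly invertible, and the middle one is
\[
\kappa\,2^\gamma\begin{pmatrix}-1&\gamma\\-1&-\gamma\end{pmatrix}.
\]
Thus $\mathcal J$ is invertible. We choose $\rho\in(0,1)$ small, then $D$ large, and then $R$ large, so that $\hat p=p-\mathcal J^{-1}F$ always lies in the ball. As $D\to\infty$, the function $h[\chi]$ converges on $I_0$ and $I_4$ to $c_0a_i^{-2s}\{y^{-2s}+(1-y)^{-2s}\}$, with $i=1$ and $i=2$ respectively. Hence we can also ensure that $|h[\chi]-h_*|\le\eta/100$ in $J_0$ on these two plateaus.

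\emph{Step 2: the fixed point.} Let $\hat b=\lambda^{-1}(f-f_0)(v)$, except that $\hat b=-\eta$ on the part $J_1$ of $RI_0$ and $\hat b=0$ on the part $J_0$ of $RI_4$. By Proposition~\ref{gluing}, the map $(p,b)\mapsto(\hat p,\hat b)$ is continuous for the weak-$*$ topology in $b$. It therefore has a fixed point, which determines $g$ and hence $f$. At this point Lemma~\ref{twostates} gives \eqref{consistent}, and $F=0$ says that $H=0$ on the five plateaus.

Outside a compact interval $v$ is so small that $f(v)=-Vv$ with $V\ge1$. Setting $V=1$ in that interval, we see that $\fl v+Vv$ is bounded and has compact support. Lemma~\ref{maxpr} and \eqref{tail} give $|v|\le C(1+|x|)^{-1-2s}$. By dominated convergence, $H(x)\to0$ as $|x|\to\infty$. Thus the constant values of $H$ on the two unbounded components in Lemma~\ref{balance} are also zero, and $v$ solves \eqref{problem}. Since $v$ and $f(v)$ are in $L^2(\R)$, we have $v\in H^{2s}(\R)$.

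By \eqref{close}, $v$ changes sign and has exactly two valleys. A reflection preserving $v$ would exchange their midpoints. This is impossible because, by Lemma~\ref{twostates}, $v<\vartheta$ at the first midpoint and $v>\vartheta$ at the second.
\end{proof}

\end{document}
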